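\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title{The Lefschetz principle for fields with group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \textit{Mathematics Subject Classification}. Primary 03C60; Secondary 12H10, 12L12, 20J05.}
\thanks{\textit{Key words and phrases}. Difference fields, group actions, reduction modulo $p$.}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\alg}{alg}
\DeclareMathOperator{\tcf}{TCF}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tor}{Tor}
\DeclareMathOperator{\spec}{Spec}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Aa}{\mathbb{A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
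\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\begin{abstract}
We study which methods of solving ordinary difference equations remain valid for fields with an action of a group $G$. For a finitely presented $G$ which is not an infinite torsion group, we show that geometric solutions can always be transferred from characteristic zero to positive characteristic if and only if $G$ is finite or free. For an arbitrary finitely generated $G$, we show that all actions of $G$ on fields are limits of finite group actions if and only if $G$ is finite or cyclic.
\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a group. As in \cite{HK}, a \emph{$G$-transformal field} is a field on which $G$ acts by automorphisms. The model companion of the theory of such fields, when there is one, is denoted $G-\tcf$. Its existence has been decided in the following stages.
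\begin{itemize}
\item It exists for $G=\Zz$ (the theory ACFA, see \cite{CH}), for free groups of finite rank (see \cite{Sjo}) and for finite groups \cite{HK,Sjo}.

\item It does not exist for $\Zz\times\Zz$ (Hrushovski, see \cite{Kik}), for infinite finitely generated virtually free groups which are not free \cite{BK3}, or for groups containing a Baumslag--Solitar group \cite{Ya1}.

\item Yanagawa \cite{Ya2} classified all the groups for which it exists. The finitely generated ones are the finite groups and the free groups. As reported in \cite{Ya2}, this last statement also appears in a preprint of Peng.
\end{itemize}
In particular, the question about infinite groups which closes \cite{HK} has been answered.

These negative results say that solvability of equations does not depend on the coefficients in a first-order way. They leave open what can be said about \emph{one} system with integer coefficients. For ordinary difference equations there are two basic tools here. A system can be reduced modulo $p$, and, by Hrushovski's theorem on the Frobenius automorphisms \cite{Hr}, it can be solved using an automorphism of finite order. In this paper, we find out for which groups these tools are still available.

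We call a solution \emph{geometric} if it lies in a $G$-transformal field having an algebraically closed subfield on which $G$ acts trivially. The restriction to such solutions removes some obvious arithmetic obstructions (Remark \ref{arith}). Our main result is the following.

\begin{theorem}\label{A}
Let $G$ be a finitely presented group which is not an infinite torsion group. The following are equivalent.
\begin{enumerate}
\item The group $G$ is finite or free.
\item Every $G$-system with a geometric solution in characteristic $0$ has a geometric solution in characteristic $p$ for all but finitely many primes $p$.
\item Every $G$-system with a geometric solution in characteristic $0$ has a solution in at least one positive characteristic.
\end{enumerate}
\end{theorem}
The failure of (3) is proved for every group which contains both an element of infinite order and a finitely presented subgroup which is not free (Theorem \ref{fail}). For two commuting automorphisms there is a short explicit system (Example \ref{z2}).

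Our second result concerns the approximation of infinite objects by finite ones, a theme raised for group schemes in \cite[Section 5]{HK}. It says that ACFA is the only case in which the theories from \cite{HK} capture the actions of an infinite finitely generated group.

\begin{theorem}\label{B}
Let $G$ be a finitely generated group. The following are equivalent.
\begin{enumerate}
\item The group $G$ is finite or infinite cyclic.
\item Every $G$-system which has a solution has one in a field on which $G$ acts through a finite quotient.
\item Every $G$-transformal field embeds into an ultraproduct of models of the theories $Q-\tcf$, where $Q$ ranges over the finite quotients of $G$.
\end{enumerate}
\end{theorem}

Several ingredients of the proofs come from earlier work. Lemma \ref{induce} is due to Hrushovski, and his argument for $\Zz\times\Zz$ already exploits the extraction of roots along an orbit. The relation between extending an action to algebraic extensions and splitting group extensions underlies \cite{Sjo} and \cite{BK3}. Its homological form is the flatness criterion of \cite[Section 3]{Ya2}, of which Lemma \ref{field} is a variant. The elements of $\Zz[G]$ used in Section \ref{secfin} are familiar from the theory of expansive algebraic actions \cite{DS}. The new step is Lemma \ref{theta}. It provides an \emph{ordinary} difference system which imposes no condition on its parameter in characteristic $0$, but forces this parameter to be an $\ell$-th power in every positive characteristic.

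The strongest result one could hope for in this direction would decide whether solvability of partial difference equations in fields is algorithmically decidable. We fall short of that. We also do not treat all finitely generated groups in Theorem \ref{A}.

Here is the plan of the paper. Section \ref{secsys} fixes the terminology and deals with finite and free groups. In Section \ref{secobs}, we turn a homology class of $G$ into a system which forbids the extraction of some roots. Theorem \ref{A} is proved in Section \ref{seclef} and Theorem \ref{B} in Section \ref{secfin}. Section \ref{secq} lists what remains open.

\section{Systems of $G$-transformal equations}\label{secsys}
We work in the language of rings with a unary function symbol $\sigma_g$ for each $g\in G$. Actions are not assumed to be faithful.

\begin{definition}
A \emph{$G$-system} in the unknowns $x_1,\ldots,x_m$ is a finite set of conditions $f=0$ or $f\neq 0$, where each $f$ is a polynomial with integer coefficients in the expressions $\sigma_g(x_i)$. A \emph{solution} is a tuple satisfying these conditions in some $G$-transformal field. A $\Zz$-system is called \emph{ordinary}.
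\end{definition}

\begin{remark}\label{arith}
The word ``geometric'' cannot be dropped from Theorem \ref{A}. For $G=\Zz/2\Zz=\langle g\rangle$, the system $x^2=-1$, $\sigma_g(x)\neq x$ has a solution in $\Qq(i)$, but none in characteristic $p\equiv 1 \pmod 4$. Similarly, the action of $(\Zz/2\Zz)^2$ on $\Qq(\sqrt2,\sqrt3)$ has no counterpart in positive characteristic, since finite fields have cyclic automorphism groups.
\end{remark}

Recall that a field extension $K\subseteq L$ is \emph{regular} if $L\otimes_KK^{\alg}$ is a domain. Towers of regular extensions are regular, and the tensor product over $K$ of any family of regular extensions is a domain \cite[Section 2.6]{FJ}. The next lemma is due to Hrushovski (see \cite[Proposition 2.2]{BK2} and \cite[Lemma 2.2.6]{Ya2}). We include the argument.

\begin{lemma}\label{induce}
Let $H\leqslant G$, let $K$ be a $G$-transformal field and let $K\subseteq L$ be a regular extension of $H$-transformal fields. Then $L$ embeds over $K$, as an $H$-transformal field, into a $G$-transformal extension of $K$.
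\end{lemma}
\begin{proof}
For $g\in G$, let $L_g=\{[z]_g\ |\ z\in L\}$ be a copy of $L$. We make it a $K$-algebra by $a\mapsto[\sigma_g^{-1}(a)]_g$. For $h\in H$, we identify the $K$-algebras $L_{gh}$ and $L_g$ by $[z]_{gh}=[\sigma_h(z)]_g$. This leaves one regular extension of $K$ for each coset in $G/H$, and their tensor product $R$ over $K$ is a domain.

For $g'\in G$, the maps $[z]_g\mapsto[z]_{g'g}$ respect the identifications and restrict to $\sigma_{g'}$ on $K$. Hence they define an action of $G$ on $R$ and on its field of fractions. The required embedding is $z\mapsto[z]_1$.
\end{proof}

We now prove the positive part of Theorem \ref{A}, which is a standard specialization argument.

\begin{prop}\label{positive}
Suppose that $G$ is finite or free of finite rank. If a $G$-system has a geometric solution in characteristic $0$, then it has a geometric solution in characteristic $p$ for all but finitely many $p$.
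\end{prop}
\begin{proof}
Let $S=G$ if $G$ is finite. Otherwise, let $S=\{1,s_1,\ldots,s_n\}$, where $s_1,\ldots,s_n$ is a basis of $G$. After adding unknowns, we may assume that the system has no inequations and that it involves only the $\sigma_g(x_i)$ with $g\in S$.

Let $a$ be a solution of length $m$ in a $G$-transformal field containing $k:=\Qq^{\alg}$, where $G$ acts trivially on $k$. Let $U\subseteq\Aa^m$ be the locus of $a$ over $k$, and let $V\subseteq(\Aa^m)^S$ be the locus of $(\sigma_g(a))_{g\in S}$ over $k$. Both varieties are integral, and the equations of the system vanish on $V$. Each $\sigma_g(a)$ is a generic point of $U$, so all the coordinate projections $V\to U$ are dominant. If $G$ is finite, then the ideal of $V$ is invariant under the substitutions $X_g\mapsto X_{hg}$ for $h\in G$.

We choose models of $U$ and $V$ over a finitely generated subring $R\subset k$. Geometric integrality of fibres and dominance are constructible properties \cite[\S\S 9.6, 9.7]{EGA}. Hence, after enlarging $R$, all the properties above hold in every geometric fibre over $\spec(R)$. For all but finitely many $p$ there is a homomorphism $R\to\Ff_p^{\alg}$. We denote the corresponding fibres by $U_p$ and $V_p$.

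If $G$ is finite, then the substitutions above make the function field of $V_p$ a $G$-transformal field. The action is trivial on $\Ff_p^{\alg}$, and $X_1$ is a solution.

If $G$ is free, let $(b_0,\ldots,b_n)$ be a generic point of $V_p$ and let $\Omega$ be the algebraic closure of $\Ff_p^{\alg}(b_0,\ldots,b_n)$. Each $b_i$ is a generic point of $U_p$, so there is $\sigma_i\in\aut(\Omega/\Ff_p^{\alg})$ with $\sigma_i(b_0)=b_i$. We let $s_i$ act as $\sigma_i$, and then $b_0$ is a geometric solution.
\end{proof}

\section{Roots which cannot be extracted}\label{secobs}
We use the following theorem of Stallings, in the form given by Dunwoody \cite{Dun}: a torsion-free group of cohomological dimension at most one over a field is free. For the basic homological algebra, we refer to \cite{Br}.

\begin{lemma}\label{homology}
Suppose that $G$ has a finitely presented subgroup which is not free. Then there are a prime $\ell$ and a right $\Ff_\ell[G]$-module $N$ such that $H_2(G,N)\neq0$.
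\end{lemma}
\begin{proof}
By Shapiro's lemma, it is enough to find such a module for some subgroup of $G$. If $G$ has a cyclic subgroup $C$ of prime order $\ell$, then we use $H_2(C,\Ff_\ell)\neq0$.

Otherwise $G$ is torsion-free. Let $H\leqslant G$ be finitely presented and not free, and let $I$ be the augmentation ideal of $\Ff_2[H]$. For each right $\Ff_2[H]$-module $N$, we have
$$H_2(H,N)\cong\tor_1^{\Ff_2[H]}(N,I).$$
If all these groups vanish, then the left module $I$ is flat. It is finitely presented because $H$ is, so it is projective. Thus $H$ has cohomological dimension at most one over $\Ff_2$. Hence $H$ is free, a contradiction.
\end{proof}

For the rest of this section, we fix a prime $\ell$ and a right $\Ff_\ell[G]$-module $N$ with $H_2(G,N)\neq0$.

\begin{lemma}\label{field}
There is a $G$-transformal field $K\supseteq\Qq^{\alg}$, with trivial action on $\Qq^{\alg}$, such that no $G$-transformal extension of $K$ contains an $\ell$-th root of every element of $K$.
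\end{lemma}
\begin{proof}
The group $A:=\Hom(N,\Ff_\ell)$ is a profinite abelian group of exponent $\ell$, and $G$ acts on it by continuous automorphisms. For the cohomology of abstract groups, we have
$$H^2(G,A)\cong\Hom(H_2(G,N),\Ff_\ell)\neq0.$$
Hence there is a non-split extension
$$1\to A\to E\to G\to1.$$

Let $\Omega$ be the disjoint union of the $E$-sets $E/U$, where $U$ ranges over the open subgroups of $A$. The group $E$ acts faithfully on $\Omega$. The stabilizer of $eU$ is $eUe^{-1}$, which is an open subgroup of $A$. We let $E$ act on
$$L:=\Qq^{\alg}(X_\omega\ |\ \omega\in\Omega)$$
by permuting the variables, and we put $K:=L^A$. By Artin's theorem for profinite groups \cite[Lemma 1.3.2]{FJ}, the extension $K\subseteq L$ is Galois with the Galois group $A$. Since $A$ is normal in $E$, the group $G=E/A$ acts on $K$. As $\gal(L/K)=A$, the automorphisms of $L$ which extend $\sigma_g$ are exactly the elements of $E$ lying over $g$.

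Let $\Delta:=K^*\cap(L^*)^\ell$. This group is $G$-invariant, because $E$ acts on $L$. By Kummer theory, $L$ is generated over $K$ by the $\ell$-th roots of the elements of $\Delta$.

Suppose that $K'$ is a $G$-transformal extension of $K$ in which every element of $K$ is an $\ell$-th power. The subfield of $K'$ generated over $K$ by all the $\ell$-th roots of the elements of $\Delta$ is $G$-invariant, and it is isomorphic to $L$ over $K$. So the action of $G$ on $K$ extends to $L$. This gives a homomorphism $G\to E$ which splits the extension, a contradiction.
\end{proof}

\begin{prop}\label{obstruction}
There is a $G$-system $\Sigma_0(z_1,\ldots,z_n)$ and a number $r$ with $1\leqslant r\leqslant n$ such that the following hold.
\begin{enumerate}
\item The system $\Sigma_0$ has a geometric solution in characteristic $0$, and it contains the inequations $z_1\neq0,\ldots,z_r\neq0$.
\item If $z$ is a solution of $\Sigma_0$ in a $G$-transformal field $F$ of any characteristic, then at least one of $z_1,\ldots,z_r$ is not an $\ell$-th power in $F$.
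\end{enumerate}
\end{prop}
\begin{proof}
Take $K$ from Lemma \ref{field} and add a constant symbol for each of its elements. The union of the theory of $G$-transformal fields, the quantifier-free diagram of $K$ and the set of sentences
$$\{\exists u\ u^\ell=t\ |\ t\in K^*\}$$
is inconsistent. By compactness, a finite part of the diagram and finitely many of these sentences, say for $t_1,\ldots,t_r$, already contradict the theory of $G$-transformal fields. We have $r\geqslant1$, since the diagram alone is consistent with this theory.

We add the conditions $t_i\neq0$ to this finite part of the diagram. Then we replace the constants by unknowns, writing $z_i$ for $t_i$. The resulting system is $\Sigma_0$.
\end{proof}

\section{Reduction modulo $p$}\label{seclef}
\subsection{An ordinary system}
For a prime $\ell$, we consider the following ordinary system in the unknowns $t,x,y,w$:
$$\Theta_\ell(t,x,y,w):\qquad \sigma(x)=x+2,\quad y^\ell=x,\quad w^\ell=t(x+1),\quad 2y\neq0.$$
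The zeros of $x$ and of $x+1$ lie in different orbits in characteristic $0$, and in the same orbit in each odd characteristic. This has the following consequence.

\begin{lemma}\label{theta}
Let $(K,\sigma)$ be a field with an automorphism.
\begin{enumerate}
\item If $K$ has characteristic $0$ and $t\in K^*$, then there are $x,y,w$ in a regular difference field extension of $K$ which satisfy $\Theta_\ell(t,x,y,w)$.
\item If $K$ has positive characteristic and $t,x,y,w\in K$ satisfy $\Theta_\ell$, then $t$ is an $\ell$-th power in $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We extend $\sigma$ to the rational function field $K(x)$ by $\sigma(x)=x+2$. For $n\in\Zz$, we put
$$a_n:=x+2n,\qquad b_n:=\sigma^n(t)(x+2n+1),$$
so $\sigma(a_n)=a_{n+1}$ and $\sigma(b_n)=b_{n+1}$. Let
$$L:=K(x)[Y_n,W_n\ |\ n\in\Zz]\big/\big(Y_n^\ell-a_n,\ W_n^\ell-b_n\ |\ n\in\Zz\big).$$
The linear polynomials $a_n,b_n$ have pairwise distinct zeros. Hence their classes in the multiplicative group of $K^{\alg}(x)$ modulo $\ell$-th powers are linearly independent over $\Ff_\ell$. By Kummer theory,
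$$L\otimes_KK^{\alg}=L\otimes_{K(x)}K^{\alg}(x)$$
is a field. So $L$ is a domain which is algebraic over $K(x)$. Therefore it is a field, and it is regular over $K$. The rules $Y_n\mapsto Y_{n+1}$ and $W_n\mapsto W_{n+1}$ extend $\sigma$ to an automorphism of $L$. We take $y=Y_0$ and $w=W_0$.

(2) Since $2y\neq0$, the characteristic $p$ is odd and $y\neq0$. For $m:=(p+1)/2$, we have $\sigma^m(x)=x+1$. Hence $\sigma^m(y)^\ell=x+1$ and
\[
t=\left(\frac{w}{\sigma^m(y)}\right)^{\ell}.\qedhere
\]
\end{proof}

\subsection{Failure of the Lefschetz principle}
We now put together the two systems constructed above.

\begin{theorem}\label{fail}
Suppose that $G$ contains an element of infinite order and a finitely presented subgroup which is not free. Then there is a $G$-system $\Sigma$ such that:
\begin{enumerate}
\item $\Sigma$ has a geometric solution in characteristic $0$;
\item $\Sigma$ has no solution in positive characteristic;
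\item $\Sigma$ has no solution in a field on which $G$ acts through a finite quotient.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\ell$ be given by Lemma \ref{homology}, and let $\Sigma_0$ and $r$ be given by Proposition \ref{obstruction}. We fix $g\in G$ of infinite order and read $\sigma$ as $\sigma_g$ in $\Theta_\ell$. Using new unknowns $x_i,y_i,w_i$, we define
$$\Sigma:=\Sigma_0(z_1,\ldots,z_n)\cup\bigcup_{i=1}^r\Theta_\ell(z_i,x_i,y_i,w_i).$$

(1) Let $z$ be a geometric solution of $\Sigma_0$ in a field $K$ of characteristic $0$. We apply Lemma \ref{theta}(1) successively to $z_1,\ldots,z_r$. This gives a regular difference field extension $L$ of $(K,\sigma_g)$ in which all the systems $\Theta_\ell(z_i,x_i,y_i,w_i)$ are satisfied. As $g$ has infinite order, $L$ is a $\langle g\rangle$-transformal extension of $K$. By Lemma \ref{induce}, it embeds into a $G$-transformal extension of $K$. There we get a solution of $\Sigma$, and it is geometric because the field contains $K$.

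(2) By Lemma \ref{theta}(2), in a solution of positive characteristic all of $z_1,\ldots,z_r$ would be $\ell$-th powers. This contradicts Proposition \ref{obstruction}(2).

(3) By (2), any solution has characteristic $0$. Then $\sigma_g(x_1)=x_1+2$ shows that $\sigma_g$ has infinite order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Proposition \ref{positive} shows that (1) implies (2), and (2) clearly implies (3). If $G$ is neither finite nor free, then by our assumption it has an element of infinite order. Theorem \ref{fail} applies, with $G$ itself as the finitely presented subgroup, so (3) fails.
\end{proof}

\begin{example}\label{z2}
For two commuting automorphisms $\sigma,\tau$, we can avoid the compactness argument. Consider the system
$$\sigma(x)=x+2,\qquad y^2=x,\qquad w^2=x+1,\qquad \tau(y)=y,\qquad \tau(w)\neq w.$$
Let $K:=\Qq^{\alg}(x,u_n\ |\ n\in\Zz)$, where $x$ is transcendental and $u_n^2=x+n$. The rules
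$$\sigma(u_n)=u_{n+2},\qquad \tau(u_n)=(-1)^nu_n$$
define commuting automorphisms of $K$ over $\Qq^{\alg}$, and $(x,u_0,u_1)$ is a geometric solution.

In characteristic $p>2$, any solution satisfies $w=\pm\sigma^{(p+1)/2}(y)$. In characteristic $2$, it satisfies $w=y+1$. In both cases $\tau(w)=w$, so there is no solution in positive characteristic. Since $\tau^2$ is the identity on $K$, the same system works for $\Zz\times\Zz/2\Zz$.
\end{example}

\section{Approximation by finite group actions}\label{secfin}
Let $G$ be a finitely generated group. We call an action of $G$ \emph{finite} if it factors through a finite quotient of $G$. We first look for an equation which, for finite actions, can be solved only by roots of unity.

Let $S\subseteq G$ be finite and let $n>|S|$ be an integer. We define
$$D:=n-\sum_{s\in S}s\in\Zz[G],\qquad M:=\Qq[G]/\Qq[G]D,$$
and we denote by $e\in M$ the class of $1$. We consider the equation
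\begin{equation}\label{toric}
x^n=\prod_{s\in S}\sigma_s(x).
\end{equation}
For any quotient $Q$ of $G$, the image of $D$ is invertible in the real Banach algebra $\ell^1(Q)$, with the inverse
\begin{equation}\label{green}
\sum_{j\geqslant0}n^{-j-1}\Big(\sum_{s\in S}s\Big)^j.
\end{equation}
If $Q$ is finite, then multiplication by $D$ has non-zero determinant on $\Qq[Q]$, so the image of $D$ is invertible in $\Qq[Q]$ as well.

\begin{lemma}\label{units}
Suppose that $c\in[G,G]$ and $ce\neq e$. Then the system consisting of \eqref{toric} and $\sigma_c(x)\neq x$ has a geometric solution in every characteristic, but it has no solution in a field with a finite action.
\end{lemma}
\begin{proof}
Let $k$ be an algebraically closed field. Since $M$ is a torsion-free abelian group, the group algebra $k[M]$ is a domain, and $G$ acts on its field of fractions over $k$. The monomial corresponding to $e$ is a solution, because $De=0$ and $ce\neq e$.

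Suppose now that $x\in F$ is a solution and that $G$ acts on $F$ through a finite quotient $Q$. Then $x\neq0$. We regard $F^*$ as a $\Zz[Q]$-module, so \eqref{toric} says that $D$ annihilates $x$. There are $u\in\Zz[Q]$ and an integer $m\geqslant1$ such that $uD=m$ in $\Zz[Q]$. Hence $x^m=1$.

The group of $m$-th roots of unity in $F$ is cyclic and $G$-invariant. Its automorphism group is abelian, so $[G,G]$ acts trivially on it. Thus $\sigma_c(x)=x$, a contradiction.
\end{proof}

\begin{lemma}\label{choice}
If $G$ is infinite and not abelian, then we can choose $S$ and $n$ so that $ce\neq e$ for some $c\in[G,G]$.
\end{lemma}
\begin{proof}
We consider two cases.

\smallskip\noindent
{\bf Case 1} There is $g\in G$ of infinite order.

\noindent
We take $S=\{g\}$ and $n=2$. Then $M$ is induced from the one-dimensional $\Qq[\langle g\rangle]$-module on which $g$ acts as $2$. If $he=e$, then $h=g^j$ for some $j$ and $2^j=1$. So $h=1$, and any non-trivial commutator can be taken for $c$.

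\smallskip\noindent
{\bf Case 2} The group $G$ is torsion.

\noindent
Let $S$ be a finite symmetric generating set and let $n=|S|+1$. The element \eqref{green} of $\ell^1(G)$ has a positive coefficient at every element of the infinite group $G$, so it does not belong to $\Qq[G]$. A left inverse of $D$ in $\Qq[G]$ would have to coincide with it. Therefore $M\neq0$.

Suppose that $[G,G]$ fixes $e$. Being normal, it then acts trivially on $M$. So $M$ is a module over $\Qq[Q]$, where $Q:=G/[G,G]$. The group $Q$ is finitely generated, abelian and torsion, hence finite. The image of $D$ in $\Qq[Q]$ is invertible and it annihilates the generator $e$. Thus $M=0$, a contradiction.
\end{proof}

For $G=\Zz$, we need Hrushovski's theorem \cite{Hr} (see also \cite{SV}). It says that a sentence follows from ACFA if and only if it holds in $(\Ff_q^{\alg},x\mapsto x^q)$ for all sufficiently large prime powers $q$.

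\begin{proof}[Proof of Theorem \ref{B}]
$(2)\Leftrightarrow(3)$ For a finite group $Q$, every $Q$-transformal field embeds into a model of $Q-\tcf$ \cite[Section 2]{HK}. So (2) says that every finite part of the quantifier-free diagram of any $G$-transformal field can be satisfied in a model of $Q-\tcf$ for some finite quotient $Q$. By \L o\'s's theorem and the usual diagram argument, this is equivalent to (3).

$(1)\Rightarrow(2)$ There is nothing to prove for a finite $G$. If an ordinary system has a solution, then it has one in a model of ACFA. By Hrushovski's theorem, it has a solution in some $(\Ff_q^{\alg},x\mapsto x^q)$. This solution lies in a finite subfield, and the action on that subfield is finite.

$(2)\Rightarrow(1)$ Assume that $G$ is infinite and not cyclic. If $G$ is not abelian, then (2) fails by Lemmas \ref{units} and \ref{choice}. If $G$ is abelian, then it is finitely presented, it is not free, and it has an element of infinite order. So (2) fails by Theorem \ref{fail}.
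\end{proof}

Comparing Theorems \ref{A} and \ref{B}, we see that the two tools part ways at non-abelian free groups. The system there is very simple.

\begin{cor}
Let $\sigma,\tau$ be members of a basis of a free group. The system
$$\sigma(x)=x^2,\qquad \sigma(\tau(x))\neq\tau(\sigma(x))$$
has a geometric solution in every characteristic, and it has no solution in a field on which $\sigma$ has finite order.
\end{cor}
\begin{proof}
The first assertion follows from Lemma \ref{units} and Case 1 of Lemma \ref{choice}, applied to $c=\sigma^{-1}\tau^{-1}\sigma\tau$. If $\sigma^m$ is the identity, then $x^{2^m}=x$. So $x$ is zero or a root of unity, and any two automorphisms commute on $x$.
\end{proof}

\section{Further problems}\label{secq}
Example \ref{z2} shows that a geometric solution of a partial difference system cannot, in general, be certified by a solution in a finite field or in a field with a finite action. For ordinary systems such a certificate always exists. This suggests that the first problem below needs different methods.

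\begin{question}
The following points are left open by this paper.
\begin{enumerate}
\item Is there an algorithm which decides whether a given $\Zz^2$-system has a solution? The analogous problem for solutions in rings of sequences is undecidable \cite{PSW}. That proof uses unknowns which take finitely many values, and so it does not carry over to fields.

\item Does item (3) of Theorem \ref{A} fail for every infinite finitely generated torsion group? Proposition \ref{obstruction} applies to these groups, but we have no substitute for Lemma \ref{theta}.

\item Does Theorem \ref{A} hold for every finitely generated group with an element of infinite order? The proof of Theorem \ref{fail} uses finite presentability only through Lemma \ref{homology}. So a counterexample would be a non-free group of homological dimension at most one over each $\Ff_\ell$.
\end{enumerate}
\end{question}

\end{document}
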